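\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,paralist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Work}{\mathcal{W}}
\newcommand{\Free}{\mathcal{F}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\opt}{\mathrm{opt}}

\title{Optimal Motion Planning for Unit Squares is NEXP-Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given unit squares in a polygonal workspace, each with a start and a
target position, deciding whether they can reach their targets is
known to be PSPACE-complete. We show that deciding whether they can do
so within a given cost is NEXP-hard. This holds for the makespan, the
total path length, and the maximum path length, under each of the
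$\ell_1$, $\ell_2$ and $\ell_\infty$ norms. In particular, these
problems require time exponential in a fixed power of the input size,
unconditionally.

Under $\ell_1$ and $\ell_\infty$ all three problems are NEXP-complete.
The difficulty lies in exactness: under all three norms, polynomially
many digits of the optimal cost can be computed in polynomial space.
\end{abstract}

\section{Introduction}

Consider a warehouse floor on which identical square robots have to
move to new positions without hitting the walls or each other. One may
ask whether this is possible at all, and one may ask for the fastest
or shortest way to do it. If the robots move in steps on a graph, both
questions can be answered in polynomial space, by guessing the steps
one at a time and counting them.

We show that when the robots move continuously, the second question is
hard for nondeterministic exponential time.

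\paragraph{Previous Work.}
The complexity of \emph{feasibility} has been understood since the
1980s. Reif \cite{Rei79} proved that motion planning with many degrees
of freedom is PSPACE-hard. Hopcroft, Schwartz and Sharir \cite{HSS84}
proved the same for rectangles in a box, and Canny \cite{Can88} placed
the general problem in PSPACE. Hardness persists for unit squares among
polygonal obstacles \cite{SH16}.

For \emph{optimal} motion of two unit squares, Agarwal \emph{et al.}
\cite{AHSS24} gave a $(1+\eps)$-approximation of the total length. In
a rectilinear workspace, the total $\ell_1$ length for two squares can
be minimized in polynomial time, while minimizing the makespan is
NP-hard \cite{ABH+25}. For $k$ squares in a workspace with $n$
vertices, Agarwal, Holmgren and Steiger \cite{AHS25} gave a bicriteria
approximation. Recently, Bandyapadhyay \emph{et al.} \cite{BLSX26}
obtained a $(1+\eps)$-approximation for $k$ polygonal robots in
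$f(k,\eps)n^{O(k^2)}$ time, for all three objectives studied here.

When $k$ is part of the input, the complexity of the exact problems
has remained open. As far as we know, the best lower bound was the
PSPACE-hardness inherited from feasibility, and no matching algorithm
was known.

Hardness for NEXP is known in richer models. Canny and Reif
\cite{CR87} proved it for compliant motion under uncertainty in three
dimensions, and Brihaye \emph{et al.} \cite{BDG+13} proved it for
time-bounded reachability in a class of hybrid automata. We borrow the
idea of storing a long string in one real coordinate from this line of
work, and from Reif and Sharir \cite{RS94}. Representing a real
variable by tiny displacements of pieces that push each other around a
cycle is an idea from the packing reductions of Abrahamsen, Miltzow
and Seiferth \cite{AMS20}.

\paragraph{Product complexes.}
Our upper bounds build on the treatment of the Fr\'echet distance by
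Har-Peled and Raichel \cite{HR12}. They view the joint motion of $k$
agents as one path in a polyhedral product complex. Since the free
space in each cell is convex, their algorithm only has to know which
cell the agents are in, and the problem becomes a graph search.

For the upper bounds, convexity
implies that an optimal motion uses each cell once, and there are
exponentially many cells. For the lower bound, we first design a
polyhedral complex in a product of segments, and then build squares
that move in exactly this complex. A tight budget takes away the
freedom to move around inside a cell. The position within the cell
then becomes a memory, and the exponentially many cells supply the
time to write exponentially many bits into it.

\paragraph{Our Contribution.}
We prove the following for the makespan, the total length, and the
maximum length.
\medskip
\begin{compactenum}[(A)]
\item \textbf{Lower bound.} Deciding whether there is a plan of cost
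at most a given rational number is NEXP-hard, under $\ell_1$, $\ell_2$
and $\ell_\infty$. The workspace is a rectangle with triangular holes.

\item \textbf{Completeness.} Under $\ell_1$ and $\ell_\infty$ the
problems are NEXP-complete. Under $\ell_2$ we only prove membership in
EXPSPACE.

\item \textbf{Approximation.} The optimal cost can be computed in
polynomial space up to an additive error $\eps$ that is given in
binary.
\end{compactenum}
\medskip
The main result is (A); see Theorem~\ref{t:main}. The upper bounds are
short consequences of convexity.

\paragraph{Organization.}
Section~\ref{s:prelim} defines the problems and the product complex,
and Section~\ref{s:upper} proves the upper bounds. In
Section~\ref{s:build} we realize systems of inequalities by unit
squares. Section~\ref{s:tiling} turns a tiling problem into local
rules on a long sequence of reals, and Section~\ref{s:hard} makes
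optimal plans check these rules. Two elementary proofs about the
layout are in Appendix~\ref{s:proofs}.

\section{Preliminaries}
\label{s:prelim}

\subsection{Robots and Plans}

The \emph{workspace} $\Work$ is a closed polygon, possibly with holes,
with $n$ rational vertices. There are $k$ labeled \emph{robots}, each
a translating axis-parallel square of side $1$. A
\emph{configuration} is a point of $\R^{2k}$ listing their centers. It
is \emph{free} if the squares lie in $\Work$ and have disjoint
interiors. Let $\Free$ be the set of free configurations. A
\emph{plan} is a continuous path in $\Free$ between given rational
start and target configurations.

Fix a norm $\|\cdot\|$ among $\ell_1$, $\ell_2$ and $\ell_\infty$. The
\emph{total length} and the \emph{maximum length} of a plan are the
sum and the maximum of the lengths of the $k$ trajectories. Its
\emph{makespan} is the least time in which it can be executed if every
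robot has speed at most $1$. For each of these costs, the decision
problem asks whether some plan has cost at most a given rational $B$.
All numbers are written in binary.

We will use that $\|(9,12)\|$ and $\kappa=\|(16,12)\|$ are integers
for all three norms.

\subsection{The Product Complex}

Consider the Minkowski sum of each edge of $\Work$ with the unit
square, and the $O(n)$ lines bounding these sums. The free positions of
a single robot form a union of closed faces of the arrangement of
these lines. Choose one such face for each robot. For each pair of
robots, also choose one of the four inequalities saying that the first
is to the left of, to the right of, below, or above the second. These
choices define a convex polytope in $\R^{2k}$, which we call a
\emph{cell}.

The cells may overlap, and their union is $\Free$. Their number is at
most $Z=n^{O(k)}4^{k^2}$, and each has a description of polynomial
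size.

\subsection{Shortcutting Inside a Cell}

The following is the convexity argument of \cite{HR12}, applied to our
costs.

\begin{lemma}
\label{l:convex}
Every plan can be replaced, without increasing any of the three costs,
by a polygonal plan with at most $Z$ segments, each contained in a
cell.
\end{lemma}

\begin{proof}
Let $\pi:[0,1]\to\Free$ be a plan, and let $t_0=0$. Suppose $t_i<1$.
There are finitely many cells and they are closed, so some cell
contains both $\pi(t_i)$ and $\pi(t)$ for some $t>t_i$. Let $t_{i+1}$
be the last time at which $\pi$ is in this cell, and replace $\pi$ on
$[t_i,t_{i+1}]$ by uniform linear motion. This motion stays in the
cell, and increases neither the length nor the top speed of any robot.
No cell is chosen twice.
\end{proof}

\section{Computing Optimal Plans}
\label{s:upper}

\subsection{Algorithms}

The \emph{exact} algorithm guesses a sequence of at most $Z$ cells. It
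then tests whether one can choose a breakpoint in the intersection of
every two consecutive cells, so that the resulting polygonal plan has
cost at most $B$.

The \emph{approximate} algorithm is also given $\eps>0$, and sets
$\mu=\eps/(5kZ)$. It guesses at most $Z$ segments one at a time, with
endpoints of polynomial bit length, each with a cell containing it.
For each segment it rounds the distance traveled by each robot up to a
multiple of $\mu$, and updates the running costs. It accepts if it
reaches the target with rounded cost at most $B+\eps$.

\subsection{Analysis}

The exact algorithm is correct by Lemma~\ref{l:convex}. The makespan
of a polygonal plan is the sum, over its segments, of the largest
distance traveled by a robot. Hence, for all three costs, the test is
a linear program of exponential size under $\ell_1$ and $\ell_\infty$.
Under $\ell_2$ it is an existential sentence over the reals of
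exponential size. Such sentences can be decided in space polynomial in
their size \cite{Can88}.

The approximate algorithm never accepts if $\opt>B+\eps$. Suppose
there is a plan of cost at most $B$, and apply Lemma~\ref{l:convex} to
it. An inner breakpoint lies in two consecutive cells and in some cube
of the grid of side $\mu$. Move it to a vertex of the intersection of
these three polytopes; such a vertex has polynomial bit length. Every
segment stays in its cell, and the distance traveled on it by a robot
grows by at most $4\mu$, or $5\mu$ after rounding. So the algorithm
can accept. It uses polynomial space, and can be made deterministic by
Savitch's theorem. If a plan exists then $\opt\le
kZ\,\mathrm{diam}(\Work)$, and we can search for the smallest accepted
multiple $B$ of $\eps$. This proves the following.

\begin{theorem}
\label{t:upper}
The three decision problems are in NEXP under $\ell_1$ and
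$\ell_\infty$, and in EXPSPACE under $\ell_2$. Under all three norms,
the optimal cost can be computed up to an additive error $\eps$ in
space polynomial in the input size and $\log(1/\eps)$.
\end{theorem}

\section{Building a Prescribed Complex from Squares}
\label{s:build}

\subsection{Systems of Gates}

A \emph{term} is an expression $au+b$, where $u$ is a real variable
and $a\ne0$ and $b$ are rational. Its \emph{gain} is $|a|$. A
\emph{gate} is an inequality
\[
(\alpha-\beta)(\gamma-\delta)\le 0,
\]
where $\alpha$ and $\beta$ are terms of gain $9$ or $16$, and $\gamma$
and $\delta$ are terms of gain $12$. The four variables need not be
distinct. A \emph{system} is a finite set of gates, with a number $U$
such that all variables lie in $[-U,U]$ in every solution. Its
solution set $\Sigma$ is a finite union of convex polytopes.

Each variable of a system is declared \emph{upper}, \emph{lower}, or
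\emph{neutral}. If a gate contains both an upper and a lower variable,
we require that the variable of $\alpha$ is lower, that of $\beta$ is
upper, and those of $\gamma$ and $\delta$ are neutral. These labels
matter only for the total length.

\subsection{Construction}

Each variable becomes a closed chain of squares that can shift very
slightly. The construction has as parameters an integer
$\Lambda\ge2$, and a positive integer $G_u$ for each variable $u$.
Distances in the layout are measured in $\ell_\infty$.

\paragraph{Belts.}
The \emph{belt} of $u$ is a closed oriented rectilinear curve with
integer vertices, which may cross itself. Its edges are called
\emph{runs}. Each run $e$ carries a term $\varphi_e$ in $u$. The
coefficient of $u$ is positive if $e$ points right or up, and negative
otherwise.

For each gate, the belts of its variables contain a translate of the
following pattern, which no other run meets.
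\medskip
\begin{compactenum}[(A)]
\item The run $[-4,4]\times\{0\}$ carries $\alpha$. Its two
neighboring runs lie below it.
\item The run $[-8,8]\times\{1\}$ carries $\beta$. Its two neighboring
runs lie above it.
\item Two vertical runs, on $x=-1$ and on $x=1$, cross both of these.
They carry $\gamma$ and $\delta$, respectively.
\end{compactenum}
\medskip
The belt of $u$ also has a \emph{tail}. This is a horizontal run
followed by a vertical run, both of length $\Lambda$ and crossed by
nothing, which carry $\pm16G_u u$ and $\pm12G_u u$. Every remaining
run carries $\pm16u$ if it is horizontal, and $\pm12u$ if it is
vertical.

\begin{lemma}
\label{l:draw}
The belts can be drawn with a number of runs linear in the size of the
system, and with coordinates polynomial in this size and $\Lambda$, so
that the following holds.
\begin{compactenum}[(i)]
\item Two runs that meet are perpendicular. They are consecutive on a
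belt, or cross at a point interior to both.
\item Disjoint runs are at distance at least $2$, unless one is the
$\beta$-run of a gate and the other is its $\alpha$-run or a neighbor
of that run.
\item The belt of an upper variable never meets the belt of a lower
one.
\end{compactenum}
\end{lemma}

The proof is in Appendix~\ref{s:proofs}.

\paragraph{Squares.}
We now give the \emph{home} positions of the robots. Along a
horizontal run, center a square at every point whose $x$-coordinate is
in $\mathbb{Z}+\frac12$. Along a vertical run, center a square at
every integer point that is not on a horizontal run.

Where a vertical run meets a horizontal run at $(x,y)$, the squares of
the horizontal run centered at $(x\pm\frac12,y)$ fill the gap. We say
that they belong to both runs. There are two such squares at a
crossing. At a vertex of a belt there is one, called a \emph{corner
square}. A square that belongs to only one run is \emph{plain}.
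Finally, in each gate, lower the homes of the plain squares of the
$\alpha$-run by $\frac14$, and raise those of the $\beta$-run by
$\frac14$.

The \emph{displacement} of a robot is its position minus its home. Let
$\eta>0$ be a rational of polynomial bit length with
$\eta|\varphi_e(u)|\le 1/2000$ for all runs $e$ and all $|u|\le U$. If
a square of a horizontal run $e$ has displacement $(x,y)$, its
\emph{reading} on $e$ is $\varphi_e^{-1}(x/\eta)$. On a vertical run
$e$ it is $\varphi_e^{-1}(y/\eta)$. By our choice of signs, a reading
increases as the square advances in the direction of the run.

\paragraph{Pegs.}
The workspace is a large rectangle with small holes, called
\emph{pegs}. A peg is an open right isosceles triangle with rational
vertices, whose hypotenuse has Euclidean length between $1/40$ and
$1/20$.

A plain square has two \emph{anchors}, the midpoints of its two sides
parallel to its run, taken at home. Place a peg outside each of these
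sides, with its hypotenuse on the side and centered at the anchor.

Consider a corner square with incoming run $e$ and outgoing run $e'$,
whose unit directions are $d$ and $d'$ and whose gains are $a$ and
$a'$. Its \emph{outer vertex} is its vertex in direction $d-d'$, and
its anchor is the home position of this vertex. The condition
\begin{equation}
\label{e:corner}
\text{reading on } e \;\le\; \text{reading on } e'
\end{equation}
says that the outer vertex lies in a certain closed halfplane with
outward normal $d/a-d'/a'$. Place a peg outside this halfplane, with
its hypotenuse on the bounding line. Center the hypotenuse at the
position that the outer vertex has when both readings are $0$. This
point is within $1/2000$ of the anchor.

\subsection{Analysis}

\begin{lemma}
\label{l:contact}
At home, any two squares are at distance at least $\frac14$, with two
exceptions:
\begin{compactenum}[(i)]
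\item one directly follows the other along a run, and they share a
boundary segment of length at least $\frac12$ perpendicular to that
run; or
\item they are diagonal neighbors among the eight \emph{central}
squares of a gate, whose centers are
$\{\pm\frac12,\pm\frac32\}\times\{0,1\}$.
\end{compactenum}
Each anchor is at distance at least $\frac14$ from all squares other
than its own.
\end{lemma}

The proof is in Appendix~\ref{s:proofs}.

For an assignment $\mathbf{u}$ to the variables, let
$\Phi(\mathbf{u})$ be the configuration in which every reading on the
belt of $u$ equals $u$, and plain squares have no displacement
perpendicular to their run. The map $\Phi$ is affine and injective.
Call a configuration \emph{near home} if all displacements are at most
$1/1000$ in both coordinates.

\begin{lemma}
\label{l:local}
The free configurations near home are exactly those of $\Phi(\Sigma)$.
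\end{lemma}

\begin{proof}
By Lemma~\ref{l:contact}, near home a square can only hit its own pegs
and the squares listed there. We translate each such contact into an
inequality.

A plain square avoids its two pegs if and only if it has no
displacement perpendicular to its run. A corner square avoids its peg
if and only if \eqref{e:corner} holds. Indeed, the outer vertex is the
extreme point of the square in direction $d/a-d'/a'$, so
\eqref{e:corner} puts the whole square in the halfplane. If
\eqref{e:corner} fails, the outer vertex is beyond the hypotenuse and
within Euclidean distance $1/400$ of its midpoint, so it is inside the
peg.

Two squares as in Lemma~\ref{l:contact}(i) have disjoint interiors if
and only if the reading of the earlier one on the run is at most that
of the later one. Thus readings cannot decrease along a belt. Where a
vertical run passes a crossing or a gate, the chain of inequalities
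splits into two parallel chains that join again. Since the belt is
closed, these inequalities, together with \eqref{e:corner}, hold if
and only if all readings on the belt are equal. The conditions so far
therefore say that the configuration is $\Phi(\mathbf{u})$ for some
$\mathbf{u}$.

It remains to consider the diagonal contacts. In $\Phi(\mathbf{u})$
the central squares of a gate have the following displacements,
divided by $\eta$.
\[
\begin{array}{c|cccc}
 & x=-3/2 & x=-1/2 & x=1/2 & x=3/2\\ \hline
y=1 & (\beta,\gamma) & (\beta,\gamma) & (\beta,\delta) & (\beta,\delta)\\
y=0 & (\alpha,\gamma) & (\alpha,\gamma) & (\alpha,\delta) & (\alpha,\delta)
\end{array}
\]
Diagonal neighbors within the first two columns, or within the last
two, have equal vertical displacements and do not overlap. In the two
middle columns, the lower left and upper right squares overlap exactly
when $\alpha>\beta$ and $\gamma>\delta$. The other two overlap exactly
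when $\alpha<\beta$ and $\gamma<\delta$. So there is no overlap if and
only if $(\alpha-\beta)(\gamma-\delta)\le0$.

Finally, all of $\Phi(\Sigma)$ is near home by the choice of $\eta$.
\end{proof}

In $\Phi(\Sigma)$ all displacements are at most $1/2000$. Hence no free
configuration has largest displacement in $(1/2000,1/1000]$, and a
continuous motion cannot leave $\Phi(\Sigma)$.

Under $\Phi$, each coordinate of a robot is constant, or is a constant
plus $\eta$ times a term. The \emph{gains} of a robot are the gains of
its $x$-term and $y$-term, with gain $0$ for a constant coordinate. A
robot depends on two variables only at a crossing, and the number of
crossings is at most quadratic in the number of runs. We summarize the
construction as follows.

\begin{theorem}
\label{t:build}
Given a system, $\Lambda$ in unary, and the integers $G_u$, one can
compute in polynomial time a workspace, a set of unit squares, and an
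injective affine map $\Phi$, with the following properties.
\begin{compactenum}[(i)]
\item $\Phi(\Sigma)\subseteq\Free$, and a motion that starts in
$\Phi(\Sigma)$ stays in it.
\item At most $c$ robots depend on two variables, where $c$ is
polynomial in the size of the system and independent of $\Lambda$.
Their gains are at most $(16,12)$. None of them depends on both an
upper and a lower variable.
\item A robot that depends on $u$ alone has gains at most
$(16G_u,12G_u)$. At least $\Lambda$ of these robots have $x$-gain
$16G_u$. One of them, the \emph{pacer} of $u$, has gains exactly
$(16G_u,12G_u)$.
\item If all $G_u=1$, then all gains lie in
$\{0,9,16\}\times\{0,12\}$.
\end{compactenum}
\end{theorem}

\subsection{What Gates Can Express}
\label{s:express}

Our systems have a few \emph{master} variables, each confined to an
interval. One of them is a neutral variable $\theta$, the
\emph{clock}. Put $\rho=9/16$.

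\paragraph{Inequalities.}
A factor of a gate may be scaled by a positive number. So the first
factor can be any expression $\pm u\pm\lambda v+b$ with
$\lambda\in\{1,\rho\}$, and the second can be any expression $\pm u\pm
v+b$. Taking $v=u$ gives factors $\pm u+b$ and constant factors. The
second factor $(\theta+1)-\theta$ yields ordinary inequalities,
including the bounds on the masters.

\paragraph{Folds.}
A \emph{fold} is a function $\R\to\R$ computed from the identity by a
straight-line program whose operations are negation, adding a rational
constant, and the maximum of two earlier values. Minima and absolute
values can be expressed this way. A fold is continuous and piecewise
linear, and all its slopes are $\pm1$.

To make a fold of a master $u$ available, introduce a new variable $v$
for each operation $\max(A,A')$, with the gates
\[
A-v\le0,\qquad A'-v\le0,\qquad (v-A)(v-A')\le0 .
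\]
These force $v=\max(A,A')$. Every value in the program is then a
variable or its negative, plus a constant. We call $u$ the master of
$v$, and give $v$ the label of $u$. All our variables arise in this
way, so a point of $\Sigma$ is determined by its masters, and a bound
$U$ is easy to compute. Along a Lipschitz path in $\Sigma$,
\emph{every variable has the same speed as its master} at almost all
times.

The distance to a finite arithmetic progression $A$ is a fold with
$O(1+\log|A|)$ operations. Indeed, if $a$ is the midpoint of $A$, then
$\dist(x,A)=\dist(|x-a|,A')$, where $A'=\{|y-a| : y\in A\}$ is a
progression with $\lceil|A|/2\rceil$ elements.

\paragraph{Timed constraints.}
Let $I$ be a union of open intervals of a common length $2h$, whose
centers form a progression $A$. Let $d=\dist(\theta,A)-h$. Then
$|d|-d$ is positive for $\theta\in I$, and is zero otherwise. Let
$F=\pm(f(u)-\lambda g(v))$, where $f$ and $g$ are folds, $u$ and $v$
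are masters, and $\lambda\in\{1,\rho\}$. The gate $F\cdot(|d|-d)\le0$
says precisely that
\[
F\le0 \quad\text{while } \theta\in I .
\]
Adding the gate $F\cdot(d-|d|)\le0$ turns this into an equation. The
description has polynomial size even when $I$ consists of
exponentially many intervals.

\section{Storing a Tiling in a Few Real Numbers}
\label{s:tiling}

We reduce from \emph{exponential tiling}, which is NEXP-complete
\cite{Fur84,Emd97}. The input is a list of tile types $1,\dots,r$,
each with a color on each of its four sides, and a power of two
$N\ge2$ in binary. The question is whether the $N\times N$ grid can be
tiled, without rotations and with tile $1$ in the lower left corner,
so that touching sides have equal colors.

Put $M=N^2$, and list the tiles row by row as $t_1,\dots,t_M$. We need
$t_1=1$. The \emph{horizontal} conditions are
$\mathrm{right}(t_j)=\mathrm{left}(t_{j+1})$ for $N\nmid j$. The
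\emph{vertical} conditions are
$\mathrm{top}(t_j)=\mathrm{bottom}(t_{j+N})$ for $j\le M-N$. These
relate tiles that are exponentially far apart in the list, and our
task is to make them local.

\subsection{Fingerprints}

For each color $\chi$ define two \emph{registers}, with
$X_\chi(0)=0$ and
\begin{align*}
X_\chi(j)&=\begin{cases}
\rho X_\chi(j-1)+[\mathrm{top}(t_j)=\chi] & 1\le j\le M-N,\\
X_\chi(j-1) & j>M-N,\end{cases}\\
Y_\chi(j)&=\begin{cases}
0 & j\le N,\\
\rho Y_\chi(j-1)+[\mathrm{bottom}(t_j)=\chi] & j>N.\end{cases}
\end{align*}
Here $[\cdot]$ is $1$ if the condition holds and $0$ otherwise. All
values lie in $[0,3]$, since $1/(1-\rho)<3$.

\begin{lemma}
\label{l:finger}
The vertical conditions hold if and only if $X_\chi(M)=Y_\chi(M)$ for
every color $\chi$.
\end{lemma}

\begin{proof}
We have
\[
X_\chi(M)-Y_\chi(M)=\sum_{j=1}^{M-N}\rho^{M-N-j}
\bigl([\mathrm{top}(t_j)=\chi]-[\mathrm{bottom}(t_{j+N})=\chi]\bigr).
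\]
A nonzero polynomial with coefficients in $\{-1,0,1\}$ has no rational
root outside $\{-1,0,1\}$. So the sum vanishes if and only if all its
coefficients do.
\end{proof}

\subsection{Local Rules}

A \emph{rule} on real unknowns $x_1,\dots,x_L$ consists of a function
$F(x,y)=\pm(f(x)-\lambda g(y))$, where $f$ and $g$ are folds and
$\lambda\in\{1,\rho\}$, a \emph{lag} $s\ge0$, and a progression
$J\subseteq\{s+1,\dots,L\}$. It demands that
\[
F(x_i,x_{i-s})\le0\qquad\text{for all } i\in J .
\]
A rule also has a \emph{side} $\sigma\in\{-1,1\}$. A solution of a set
of rules is \emph{stable} if, for every rule,
$F(x_i+\sigma\eps,\,x_{i-s}+\sigma\eps)\le0$ for all $i\in J$ and
$\eps\in[0,1]$. Put $R=100(r+1)$.

\begin{lemma}
\label{l:rules}
From a tiling instance one can compute in polynomial time a number
$L$ and a set of rules, with lags bounded by a polynomially large $w$,
such that:
\begin{compactenum}[(i)]
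\item if the rules have a real solution, then there is a tiling; and
\item if there is a tiling, then the rules have a stable solution in
$[0,R]^L$.
\end{compactenum}
\end{lemma}

\begin{proof}
Let $m$ be the number of registers. Use one unknown for each position
$j$ and register $z$, ordered by position first. Thus $L=Mm$. The
intended value of this unknown is $100t_j+z(j)$. Every rule will relate
unknowns of equal or consecutive positions, so we can take $w=2m$.

Call $[100t-10,100t+10]$ the \emph{zone} of tile $t$. There are three
groups of rules.

First, every unknown lies in a zone, and $x_1$ lies in the zone of
tile $1$. Each of these conditions has the form $f(x)\le10$ for a fold
$f$. We write it as $f(x)-(20-f(x))\le0$, with lag $0$.

Second, all unknowns of position $j$ lie in the same zone, which
defines $t_j$, and the horizontal conditions hold. For $x$ and $y$
lying in zones, the inequality
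\[
\bigl(50-|x-100t|\bigr)-|y-100t'|\le0
\]
fails exactly when $x$ is in the zone of $t$ and $y$ is in the zone of
$t'$. We impose it for each forbidden pair. The positions $j$ with
$N\nmid j$ form $\log_2N$ progressions, according to the largest power
of two dividing $j$. So polynomially many rules suffice.

Third, the registers obey their recurrences and end up equal. For
$d:\{1,\dots,r\}\to\{0,1\}$, the fold
\[
f_d(x)=\min_t\bigl(|x-100t+20|-20-d(t)\bigr)
\]
equals $x-100t-d(t)$ on the zone of $t$. In particular $f_0$ extracts
the value of the register. Let $x$ and $y$ be the unknowns of one
register at positions $j$ and $j-1$. A step of the recurrence reads
$f_d(x)=\lambda f_0(y)$, where $d$ and $\lambda$ are determined by the
register and the case of its definition. The initial conditions, for
$X_\chi(1)$ and for $Y_\chi(j)$ with $j\le N$, read $f_d(x)=0$. We
write them as $f_d(x)=\rho f_d(x)$. The final condition
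$X_\chi(M)=Y_\chi(M)$ equates $f_0$ of two unknowns of position $M$.
Each equation gives two rules: ``$\le$'' with side $-1$, and
``$\ge$'' with side $1$. The rules of the first two groups get side
$1$.

In any solution the zones spell out a list of tiles with $t_1=1$ that
satisfies the horizontal conditions, and $f_0$ gives its true register
values. Now (i) follows from Lemma~\ref{l:finger}.

For (ii), take the intended values. Adding $\eps\in[-1,1]$ to them
keeps them in their zones, so the first two groups of rules still
hold. In an equation of the third group, the left side minus the right
side becomes $(1-\lambda)\eps$. This is nonpositive for $\eps\le0$ and
nonnegative for $\eps\ge0$, so the solution is stable.
\end{proof}

\section{Hardness of Optimal Plans}
\label{s:hard}

Fix the rules of Lemma~\ref{l:rules}. As the clock advances, the
robots will choose $x_1,x_2,\dots$ and check the rules, remembering
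only the last few values. A value is held by a pair of masters
$(p,q)$, which we call \emph{jaws}. There are $P$ pairs, used in
rotation, and we write $p_i,q_i$ for the pair with index $i \bmod P$.
The role of the budget is to stop a value from changing while it is
held.

In both constructions below $P$ is polynomially large. After splitting
each progression of indices by residue modulo $P$, the constraints
become polynomially many timed constraints as in
Section~\ref{s:express}. By Theorem~\ref{t:build}(i), plans correspond
exactly to paths in $\Sigma$.

\subsection{Makespan}

\subsubsection{Construction}

Let $\ell=w+2$, $P=2\ell+R+2$, and $T=L+2P$. The clock ranges over
$[-P,L+P]$, and the jaws range over $[-\ell,R+\ell]$. All variables are
neutral. For $1\le i\le L$ we impose:
\medskip
\begin{compactenum}[(M1)]
\item $p_i=q_i$ while $\theta\in(i-1,i)$.
\item $p_i-q_i=2\ell$ while $\theta\in(i+\ell,i+\ell+1)$.
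\item For each rule with $i\in J$: $F(p_i-1,\;p_{i-s}-s-1)\le0$ while
$\theta$ is strictly between $i+1$ and $i+1+\sigma$.
\end{compactenum}
\medskip
The clock starts at $-P$ and ends at $L+P$. All jaws start and end at
$0$. Apply Theorem~\ref{t:build} with $\Lambda=2$ and all $G_u=1$.

\subsubsection{Correctness}

\begin{lemma}
\label{l:makespan}
There is a plan of makespan at most $\eta\kappa T$ if and only if
there is a tiling.
\end{lemma}

\begin{proof}
Measure time in units of $\eta\kappa$. By the speed limit on the
pacers, every master has speed at most $1$. Conversely, if every
master has speed at most $1$ then so does every variable, and all
robots obey the speed limit. We are thus asking for a path in $\Sigma$
of duration $T$ along which all masters are $1$-Lipschitz. The clock
has to cover distance $T$, so we may identify it with time.

Suppose there is such a path. By (M1), (M2) and continuity, $p_i-q_i$
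grows from $0$ to $2\ell$ during $[i,i+\ell]$. So both jaws move at
full speed throughout this interval. Setting $x_i=p_i(i)$, we get
\begin{equation}
\label{e:run}
p_i(\theta)=x_i+(\theta-i),\qquad q_i(\theta)=x_i-(\theta-i)
\qquad\text{for }\theta\in[i,i+\ell].
\end{equation}
Consider a rule with $i\in J$, and let $\theta=i+1+\sigma\eps$ with
$0<\eps<1$. Since $s+2\le\ell$, formula \eqref{e:run} applies to both
$i$ and $i-s$, and (M3) becomes
\begin{equation}
\label{e:shift}
F(x_i+\sigma\eps,\;x_{i-s}+\sigma\eps)\le0 .
\end{equation}
Letting $\eps\to0$ shows that the $x_i$ satisfy the rules. Hence there
is a tiling.

Conversely, take a stable solution in $[0,R]^L$. Let the jaws $p_i,q_i$
rest at $x_i$ during $[i-1,i]$, follow \eqref{e:run}, and rest for one
more unit of time. They then have $P-\ell-2=\ell+R$ units of time to
reach $x_{i+P}$, or to reach $0$ if $i+P>L$, and this suffices. At the
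start, each pair has at least $P\ge R$ units of time to reach its first
value. Constraints (M1) and (M2) hold. Constraint (M3) is
\eqref{e:shift}, which holds by stability.
\end{proof}

\subsection{Maximum Length and Total Length}

\subsubsection{Construction}

Here there is no speed limit. Instead, the two jaws have to pass each
other in opposite directions, and they hold a value at the point where
they meet. Moving this point forces one of them to backtrack.

Let $P=w+1$, $K=\lceil L/P\rceil+1$, and $T=3PK$. The clock ranges
over $[\frac12,T+\frac12]$, and the jaws range over $[0,R]$. The jaws
$p_i$ are upper and the jaws $q_i$ are lower. For $-P<i\le PK$ we
impose:
\medskip
\begin{compactenum}[(L1)]
\item $(p_i,q_i)=(0,R)$ while $\theta-3i\in(0,1)$.
\item $p_i=q_i$ while $\theta-3i\in(1,3P-1)$.
\item $(p_i,q_i)=(R,0)$ while $\theta-3i\in(3P-1,3P)$.
\item For each rule with $i\in J$: $F(p_i,p_{i-s})\le0$ while
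$\theta-3i\in(1,2)$.
\end{compactenum}
\medskip
Only the gates of (L2) contain both upper and lower variables. In
them we take $\alpha=16q_i$ and $\beta=16p_i$, as the labels require.
The clock starts at $\frac12$ and ends at $T+\frac12$. The pair
$(p_0,q_0)$ starts and ends at $(0,R)$, and all other jaws start and
end at $0$.

We call a pair \emph{closed} when (L2) applies to it, \emph{parked}
when (L1) or (L3) applies, and \emph{released} otherwise. If $\theta$
is not an integer then no pair is released. If $\theta$ is an integer
then exactly one pair is released.

\subsubsection{Tight Paths}

A plan of finite cost gives a rectifiable path in $\Sigma$, which we
parameterize so that it is Lipschitz. Let $\var(u)$ be the total
variation of $u$ along it. Put $V_\theta=T$, and $V_u=2RK$ for each
jaw $u$. Let $e(t)$ be the sum of $|p'(t)|$ over the pairs $(p,q)$
that are closed at time $t$. Define the \emph{slip} $E$ and the
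\emph{excess} $D$ of the path by
\[
E=\int e(t)\,dt,\qquad
D=\sum_{\text{masters }u}\bigl(\var(u)-V_u\bigr).
\]
The path is \emph{tight} if $D=0$.

\begin{lemma}
\label{l:excess}
On every path from the start to the target, $\var(u)\ge V_u$ for all
masters $u$, and $D\ge2E$.
\end{lemma}

\begin{proof}
The bound on $\var(\theta)$ is clear. The constraints (L1)--(L3) on a
pair $(p,q)$ have period $3P$ in $\theta$, and the clock passes through
$K$ periods. So $(p,q)$ traces a closed curve that visits $(R,0)$ and
$(0,R)$ alternately, $K$ times each. Hence $\var(p)\ge2RK$,
$\var(q)\ge2RK$, and $\var(p-q)\ge4RK$.

At almost all times $|p'|+|q'|\ge|p'-q'|$. While the pair is closed we
have $p'=q'$, and the left side exceeds the right side by $2|p'|$.
Integrating, $\var(p)+\var(q)-4RK$ is at least twice the contribution
of this pair to $E$. Now sum over the pairs.
\end{proof}

\begin{lemma}
\label{l:tight}
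If there is a tight path, then there is a tiling. If there is a tiling,
then there is a tight path on which only one master moves at a time.
\end{lemma}

\begin{proof}
On a tight path the clock is monotone and $E=0$, by
Lemma~\ref{l:excess}. So for $1\le i\le L$, the jaw $p_i$ has a
constant value $x_i$ while $\theta-3i\in(1,3P-1)$. If
$\theta-3i\in(1,2)$ and $s\le w=P-1$, then
$\theta-3(i-s)\in(1,3P-1)$. Hence (L4) says that the $x_i$ satisfy the
rules, and there is a tiling.

Conversely, take a solution in $[0,R]^L$, and put $x_i=0$ for all
other $i$. Advance the clock, stopping at every integer. At each stop,
move the two released jaws, one after the other, to their next
position in the sequence
\[
\dots,\;(0,R),\;(x_i,x_i),\;(R,0),\;(0,R),\;(x_{i+P},x_{i+P}),\;\dots
\]
No instance of (L4) applies at a stop, so this path stays in $\Sigma$.
Each jaw makes $K$ round trips between $0$ and $R$, so the path is
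tight.
\end{proof}

\subsubsection{Maximum Length}

Apply Theorem~\ref{t:build} with $\Lambda=2$, $G_\theta=4RK$, $G_u=2T$
for each jaw $u$, and $G_v=1$ for all other variables. Then
$G_uV_u=4RKT$ for every master $u$.

\begin{lemma}
\label{l:max}
There is a plan of maximum length at most $B=4RKT\eta\kappa$ if and
only if there is a tiling.
\end{lemma}

\begin{proof}
The pacer of a master $u$ travels $\eta\kappa G_u\var(u)$. So a plan
of cost at most $B$ is tight, and Lemma~\ref{l:tight} gives a tiling.

Conversely, consider a tight path. A robot that depends on one
variable travels at most as far as the pacer of its master, which is
$B$. A robot that depends on two variables travels at most
$28\eta\max(T,2RK)$. This is at most $B$, as $\kappa\ge16$.
\end{proof}

\subsubsection{Total Length}

Now every robot is charged. The difficulty is that a robot at a
crossing can save distance by moving diagonally. We show that such
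savings require slip, and that long tails make slip too expensive.

Apply Theorem~\ref{t:build} with all $G_u=1$ and $\Lambda=\max(c,2)$.
For a master $u$, let $\eta\omega_u$ be the sum of the speeds of all
robots when the variables with master $u$ have speed $1$ and all other
variables rest. By parts (iii) and (iv) of the theorem, $\omega_u$ is
an integer, $\omega_u\ge16\Lambda$, and it can be read off the
construction. Put $B=\eta\sum_u\omega_uV_u$, the sum being over the
masters.

\begin{lemma}
\label{l:sum}
There is a plan of total length at most $B$ if and only if there is a
tiling.
\end{lemma}

\begin{proof}
If there is a tiling, then the tight path of Lemma~\ref{l:tight} moves
one master at a time, so its total length is exactly $B$.

For the converse, consider any plan of finite cost. Call a robot
\emph{mixed} if its two coordinates have different masters $u$ and
$v$. There are at most $c$ mixed robots. We claim that for each of
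them, at almost all times,
\begin{equation}
\label{e:min}
\min(|u'|,|v'|)\le e(t).
\end{equation}
Indeed, a jaw of a closed or parked pair has speed at most $e(t)$. If
$\theta(t)$ is not an integer, then one of $u$ and $v$ is such a jaw.
At almost all times at which $\theta(t)$ is an integer, we have
$\theta'(t)=0$. At these times \eqref{e:min} can fail only if $u$ and
$v$ are the two jaws of the released pair. But one of these is upper
and the other is lower, which Theorem~\ref{t:build}(ii) excludes.

If a mixed robot has gains $(a,b)$, then its speed divided by $\eta$
is at least
\[
\max(a|u'|,b|v'|)\;\ge\;a|u'|+b|v'|-16\,e(t),
\]
by \eqref{e:min}. Here $a$ and $b$ are exactly its contributions to
$\omega_u$ and $\omega_v$. For any other robot, with master $u$, the
speed divided by $\eta$ equals $|u'|$ times its contribution to
$\omega_u$. Sum over the robots and integrate. Using
Lemma~\ref{l:excess} and $c\le\Lambda$, the total length is at least
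\[
\eta\Bigl(\sum_u\omega_u\var(u)-16cE\Bigr)
\;\ge\;B+\eta\,(16\Lambda D-8cD)
\;\ge\;B+8\eta\Lambda D .
\]
So a plan of total length at most $B$ is tight, and there is a tiling.
\end{proof}

\subsection{The Result}

In each construction the system has polynomial size and $\Lambda$ is
polynomially large. The start, the target, and the budget are rational
and computable in polynomial time. Lemmas~\ref{l:makespan},
\ref{l:max} and~\ref{l:sum}, with Theorem~\ref{t:upper}, give our main
theorem.

\begin{theorem}
\label{t:main}
Let the cost be the makespan, the total length, or the maximum length,
measured in $\ell_1$, $\ell_2$ or $\ell_\infty$. Given unit squares in
a polygonal workspace, their start and target positions, and a
rational $B$, deciding whether there is a plan of cost at most $B$ is
NEXP-hard under polynomial-time many-one reductions. This holds even
if the workspace is a rectangle with triangular holes. Under $\ell_1$
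and $\ell_\infty$ the problem is NEXP-complete.
\end{theorem}

By the nondeterministic time hierarchy theorem, some language in NEXP
cannot be decided in nondeterministic time $2^{S}$ on inputs of size
$S$. Reducing from it gives a lower bound that needs no assumption.

\begin{corollary}
There is a constant $\xi>0$ such that none of these problems can be
decided in time $O(2^{S^{\xi}})$ on inputs of size $S$, even
nondeterministically. In particular, none of them is in NP. Moreover,
none of them is in PSPACE unless $\mathrm{PSPACE}=\mathrm{NEXP}$.
\end{corollary}

\section{Conclusions}

Convexity of the cells of the product complex limits an optimal plan
to exponentially many steps. We showed that unit squares can use these
steps to carry out an arbitrary nondeterministic computation of
exponential length.

\paragraph{Euclidean Lengths.}
Under $\ell_2$ a gap remains between NEXP and EXPSPACE. Once the
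sequence of cells is guessed, what is left is an exact second-order
cone program of exponential size. Membership in NEXP would follow if
feasibility of such programs were in NP, which is not known.

\paragraph{Other Robots and Workspaces.}
The construction relies on flat contacts, on holes with sloped edges,
and on robots being allowed to touch. We do not know whether the lower
bound holds for unit disks, or for squares in a polygon without holes.

\appendix
\section{Proofs}
\label{s:proofs}

\begin{proof}[Proof of Lemma~\ref{l:draw}]
Put each gate pattern and each tail in a box of its own, of side
$O(\Lambda)$. Extend every piece of a belt in a box so that both of
its ends leave the box on vertical runs. For a gate this only
lengthens the vertical runs of the pattern. A tail needs three more
runs, which we keep at distance at least $2$ from all runs that they
do not touch.

Place the boxes in disjoint vertical strips and in three rows, with
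wide gaps around all strips and rows. Gates that contain both upper
and lower variables go in the middle row, with their $\alpha$-runs on
the line $y=0$. Any other box goes in the bottom row if it involves a
lower variable, and in the top row otherwise.

Orient the pieces in the gates according to the signs of their terms,
and order the pieces of each variable cyclically. Each end of a piece
reaches the horizontal gap next to its box. Join the end of one piece
to the beginning of the next by three runs: a horizontal run in the
gap of the former, a vertical run between two strips, and a horizontal
run in the gap of the latter. Give every such run a supporting line at
distance at least $2$ from all other parallel supporting lines. Gaps
of width linear in the size of the system suffice for this, and (i)
and (ii) follow.

Upper belts use only the two gaps next to the top row, and stay in
$y\ge1$. Lower belts use only the two gaps next to the bottom row, and
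stay in $y\le0$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:contact}]
Assign each square to the run along which it was placed. It lies
within distance $\frac34$ of this run. So squares assigned to runs at
distance at least $2$ are at least $\frac12$ apart. By
Lemma~\ref{l:draw}, three cases remain.

\emph{The same run.} Two squares whose centers differ by $1$ along the
run share a boundary segment of length at least $\frac34$. Other pairs
are at least $1$ apart.

\emph{Two runs that meet}, say at the origin. The squares assigned to
the vertical run have centers $(0,j)$ with $|j|\ge1$. Those with
$|j|=1$ share a segment of length $\frac12$ with the squares centered
at $(\pm\frac12,0)$, as far as these exist. Those with $|j|\ge2$ are
at least $1$ away from these squares. All other squares of the
horizontal run lie in $|x|\ge1$, at distance at least $\frac12$ from
the squares assigned to the vertical run.

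\emph{The $\beta$-run of a gate, and its $\alpha$-run or a neighbor of
that run.} The squares of the former lie in $y\ge\frac12$, and those
of the latter lie in $y\le\frac12$. Because the plain squares were
shifted, only the eight central squares and the four corner squares
are closer than $\frac14$ to the line $y=\frac12$. The corner squares
are centered at $(\pm\frac72,0)$ and $(\pm\frac{15}2,1)$, so they are
at least $1$ away from each other and from the central squares. Two
central squares in different rows are consecutive in a vertical run,
or diagonal neighbors, or at least $1$ apart.

An anchor lies on its own square, so it is at least $\frac14$ away
from all squares that do not touch that square. The squares touching a
plain square lie ahead of it or behind it along its run, so they are
at least $\frac12$ away from its anchors. The two squares touching a
corner square lie beyond the two sides that do not contain its outer
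vertex, so they are at least $1$ away from its anchor.
\end{proof}

\end{document}
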